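\documentclass[10pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\type}{type}

\title{The number of ends of every big mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

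\begin{document}

\begin{abstract}
We compute the number of ends of the mapping class group of an arbitrary orientable surface of infinite type. Outside one family of surfaces, the group is coarsely bounded or one-ended. In particular, it is one-ended for the Jacob's ladder and for the plane minus a Cantor set. In the remaining family, the group is an extension of $K\rtimes\bZ/2$ by an open, coarsely bounded subgroup, where $K$ is a countable abelian group. We show that $K$ is trivial for tame surfaces, and that in general every $K$ occurs. Hence two-ended big mapping class groups exist.
\end{abstract}
\maketitle

\section{Introduction}

The number of ends of a group counts the large pieces into which it can be cut by removing a bounded set. For finitely generated groups this invariant is completely understood. It takes only the values $0,1,2,\infty$ by work of Freudenthal and Hopf, and Stallings proved that it exceeds one exactly when the group splits over a finite subgroup (see \cite{SW}).

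This paper is about \emph{big mapping class groups}, the groups $\Map(\Sigma)$ where $\Sigma$ has infinite type. These Polish groups are not locally compact. Their large-scale geometry is defined through Rosendal's \emph{coarsely bounded} (CB) sets \cite{Rosendal}, and it was first studied systematically by Mann--Rafi \cite{MR}. If the group is generated by a CB set, then its ends are those of a Cayley graph. The definition extends to all Polish groups \cite{DMR,AR} (Section \ref{sec:ends}), and a group has no ends exactly when it is CB.

Three classes of big mapping class groups are known to be one-ended. Oh--Qing--Wu \cite{OQW} treated stable avenue surfaces which have an end of discrete type. Bar-Natan--Qing--Rafi \cite{BQR} treated stable surfaces with CB generated mapping class group and end-complexity $\zeta(\Sigma)\ge5$, as a consequence of a quadratic bound on divergence. Al-Rasheed \cite{AR} proved that a Polish group which is not locally CB has one end. Oh--Qing--Wu asked about the Jacob's ladder and the other avenue surfaces, about surfaces with a non-displaceable subsurface, and about the plane minus a Cantor set. They also asked whether a big mapping class group can have more than one end, whether it can have exactly two, and what its algebraic structure would then be. We answer all of these questions, with no assumption of stability, tameness or CB generation.

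A subsurface is \emph{non-displaceable} if no homeomorphism of $\Sigma$ moves it off itself. We call $\Sigma$ \emph{axial} if it has no non-displaceable subsurface of finite type and has exactly two maximal ends $e_+$ and $e_-$. A \emph{block} of an axial surface is the region between two disjoint curves, each of which separates $e_+$ from $e_-$. An axial surface is \emph{saturated} if some block contains, for every block $B$, a block homeomorphic to $B$. In that case the homeomorphism types of sufficiently large blocks form a countable abelian group under gluing (Section \ref{sec:saturated}). We call it the \emph{flux group} $K(\Sigma)$.

\begin{introthm}\label{thm:A}
Let $\Sigma$ be a surface of infinite type.
\begin{enumerate}
\item If $\Sigma$ has a non-displaceable subsurface of finite type, or if $\Sigma$ is axial and not saturated, then $\Map(\Sigma)$ is one-ended.
\item If $\Sigma$ is saturated, then $\Map(\Sigma)$ has an open, normal, CB subgroup with quotient $K(\Sigma)\rtimes\bZ/2$, where $\bZ/2$ acts by inversion. The number of ends of $\Map(\Sigma)$ is $0$ if $K(\Sigma)$ is finite, $2$ if $K(\Sigma)$ contains $\bZ$ with finite index, $\infty$ if $K(\Sigma)$ is an infinite torsion group, and $1$ otherwise.
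\item In every other case $\Map(\Sigma)$ is CB.
\end{enumerate}
\end{introthm}

Part (3) is due to Mann--Rafi and is included to complete the list. All the possibilities in part (2) occur.

\begin{introthm}\label{thm:B}
Every countable abelian group is the flux group of a saturated surface of genus zero.
\end{introthm}

\begin{introcor}\label{cor:C}
Let $\Sigma$ be a surface of infinite type.
\begin{enumerate}
\item If $\Sigma$ is tame, for instance stable, then $\Map(\Sigma)$ is CB or one-ended. It is one-ended for every avenue surface and for the plane minus a Cantor set.
\item $\Map(\Sigma)$ is two-ended if and only if it has an open, normal, CB subgroup with infinite dihedral quotient. Such surfaces exist, and their mapping class groups are CB generated and quasi-isometric to $\bZ$.
\item There are big mapping class groups with infinitely many ends, but none of them is CB generated.
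\end{enumerate}
\end{introcor}

By \cite[Theorem 6.5]{SC}, it follows that the loop graph of the plane minus a Cantor set is one-ended. Theorems \ref{thm:A} and \ref{thm:B} also give big mapping class groups quasi-isometric to $\bZ^n$ for each $n$. For stable surfaces with CB generated mapping class group, the asymptotic dimension is zero or infinite \cite{GRV,KS}, and the group is hyperbolic or has infinite coarse rank \cite{BV}. So stability cannot be removed from those theorems.

For axial surfaces we use a family of graphs of separating curves, modeled on the translatable curve graph of Schaffer-Cohen \cite{SC}. Following \cite{OQW}, we build detours and control them by a lower bound on distance. The Hamming distance and the flux of Section \ref{sec:axial} are adapted from that paper. For surfaces with a non-displaceable subsurface, we combine a length function from \cite{MR} with Wright's theorem that spheres in curve graphs are connected \cite{Wright}. Theorem \ref{thm:B} is suggested by Ketonen's theorem \cite{Ketonen} that every countable commutative semigroup embeds in the semigroup of compact, metrizable, totally disconnected spaces under disjoint union. An embedding does not determine the flux group, so we give a direct construction using the measures of Vaught and Dobbertin \cite{Dobbertin}.

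Section \ref{sec:ladder} treats the Jacob's ladder, which displays the basic detour. Sections \ref{sec:axial} and \ref{sec:nondisp} treat axial surfaces and non-displaceable subsurfaces. Section \ref{sec:construction} proves Theorem \ref{thm:B}, and Section \ref{sec:main} assembles the results.

\subsection*{Open Questions}

Our arguments do not estimate the length of a detour in terms of the radius of the ball it avoids.

\begin{ques}
What is the divergence of the mapping class group of the Jacob's ladder?
\end{ques}

The groups $\bZ^n$ raise a realization problem.

\begin{ques}
Which finitely generated groups are quasi-isometric to a big mapping class group?
\end{ques}

\section{Preliminaries and set-up}

\subsection{Coarsely bounded sets}

We use Rosendal's criterion \cite{Rosendal}: a subset $A$ of a Polish group $G$ is CB if and only if, for every identity neighborhood $V$, there are a finite set $F\subset G$ and an integer $k$ with $A\subset(FV)^k$. Finite unions, products and inverses of CB sets are CB. In a countable discrete group, the CB sets are the finite sets. A CB generated Polish group has a symmetric, open, CB generating set containing $1$ \cite[Theorem 1.2]{Rosendal}. By the criterion, the bounded sets of the associated word metric are exactly the CB sets.

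\subsection{Number of ends of a group}\label{sec:ends}

For $X,S\subset G$, let $\partial_SX$ be the set of $g\in G$ such that, for some $s\in S$, exactly one of $g$ and $gs$ belongs to $X$.

\begin{defn}
A set $X\subset G$ is \emph{almost invariant} if $\partial_SX$ is CB for every CB set $S$. The \emph{number of ends} $e(G)$ is the supremum of the sizes of finite families of disjoint, almost invariant sets which are not CB.
\end{defn}

Thus $e(G)=0$ if and only if $G$ is CB. Also, $e(G)\le1$ if and only if the indicator function of each almost invariant set is constant outside a CB set. For discrete groups this is the classical definition. The next lemma shows that it extends the definition in \cite{OQW}.

\begin{lem}
Let $S\ni 1$ be a symmetric, open, CB generating set of $G$. Then $e(G)$ is the supremum, over bounded sets $B$, of the number of unbounded components of the complement of $B$ in the Cayley graph.
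\end{lem}

\begin{proof}
Each such component is almost invariant. Conversely, let $X_1,\dots,X_n$ be disjoint, unbounded and almost invariant. Take a ball $B$ of radius $R$ containing every $\partial_SX_i$, and choose $x_i\in X_i$ with $d(x_i,B)>R$. The component of $x_i$ in the complement of $B$ lies in $X_i$. By transitivity, $x_i$ is the midpoint of arbitrarily long geodesic segments. The two halves of such a segment cannot both meet $B$, so this component is unbounded.
\end{proof}

\begin{lem}\label{lem:quotient}
Let $N$ be an open, normal, CB subgroup of $G$. Then $e(G)=e(G/N)$. Moreover, $G$ is CB generated if and only if $G/N$ is finitely generated, and then the two groups are quasi-isometric.
\end{lem}

\begin{proof}
By Rosendal's criterion, a set is CB if and only if its image in $G/N$ is finite. This gives the second assertion. If $X$ is almost invariant, then $XN\setminus X\subset\partial_NX$ is CB. So we need only consider unions of cosets of $N$, and such a set is almost invariant exactly when its image is.
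\end{proof}

The following is classical, as is the invariance of the number of ends of a discrete group under passage to a finite index subgroup \cite{SW}.

\begin{lem}\label{lem:abelian}
Let $A$ be an infinite, countable, abelian group. Then $e(A)=2$ if $A$ contains $\bZ$ with finite index, $e(A)=\infty$ if $A$ is torsion, and $e(A)=1$ otherwise.
\end{lem}

\begin{proof}
The first case follows from $e(\bZ)=2$. If $A$ is torsion, it is a strictly increasing union of finite subgroups $A_n$, and any union of sets $A_{n+1}\setminus A_n$ is almost invariant. In the last case, $A$ has an infinite cyclic subgroup $\langle t\rangle$ of infinite index. Let $\chi$ be the indicator of an almost invariant set. The limits of $\chi(a+nt)$ as $n\to\pm\infty$ exist and are independent of $a$. Since $\chi$ is constant on all but finitely many cosets of $\langle t\rangle$, the two limits agree, and $\chi$ is constant outside a finite set.
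\end{proof}

\subsection{Surfaces and their ends}

From now on $\Sigma$ is a connected, orientable surface of infinite type without boundary, and $G=\Map(\Sigma)$. Homeomorphisms of surfaces preserve orientation. Subsurfaces are closed and connected, and have compact boundary. For a finite-type subsurface $W$, let $V_W$ be the group of mapping classes with a representative which is the identity on $W$. These groups form a neighborhood basis at the identity.

Write $E=\End(\Sigma)$. Homeomorphisms between sets of ends are required to respect the subset of ends accumulated by genus. We say that $Q$ \emph{embeds} in $Q'$ if $Q$ is homeomorphic to a clopen subset of $Q'$, and we write $nQ$ for the disjoint union of $n$ copies of $Q$. We use the classification of surfaces \cite{Richards} freely: a surface with compact boundary is determined by its genus, its space of ends and its number of boundary circles, and the homeomorphism may be prescribed on the boundary, compatibly with orientations.

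Following \cite{MR}, put $x\preceq y$ if some clopen neighborhood of $x$ embeds in each given clopen neighborhood of $y$. A clopen neighborhood of $x$ is \emph{stable} if it embeds in every smaller one. The surface is \emph{stable} if every end has a stable neighborhood. It is \emph{tame} if this holds for the maximal ends and their immediate predecessors. An \emph{avenue surface} is a tame surface with no non-displaceable subsurface of finite type whose mapping class group is CB generated but not CB \cite{HQR}.

\begin{lem}[Mann--Rafi]\label{lem:reduction}
If $\Sigma$ has no non-displaceable subsurface of finite type and is not axial, then $G$ is CB.
\end{lem}

\begin{proof}
The genus is zero or infinite, since otherwise a subsurface carrying all of it is non-displaceable. Maximal ends exist, and each equivalence class of maximal ends is finite or a Cantor set \cite[Proposition 4.7]{MR}. If the maximal ends form a single point or a single Cantor class, then $E$ is self-similar \cite[Proposition 4.8]{MR}, and so $G$ is CB \cite[Proposition 3.1]{MR}.

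Otherwise, since $\Sigma$ is not axial, there is either a finite invariant set $Z$ of at least three ends, or a Cantor class $Z$ together with a second maximal class $Z'$. In the first case, choose a finite-type subsurface $W$ such that no complementary component has two ends in $Z$. In the second, choose $W$ such that no complementary component meets both $Z$ and $Z'$, and none contains all of $Z$. If $f(W)\cap W=\emptyset$, then $\Sigma$ is covered by one complementary component of $W$ and one of $f(W)$. This is impossible in both cases, so $W$ is non-displaceable, a contradiction.
\end{proof}

For a finite-type subsurface $W$ with essential boundary, we write $C(W)$ for its curve graph, $d_W$ for the metric, and $\pi_W$ for subsurface projection. We write $d_c$ for the projection distance in the annulus with core $c$. We need three facts from \cite{MM1,MM2}. The distance between the nonempty projections of two curves is bounded in terms of their intersection number. A pseudo-Anosov element has positive stable translation length on $C(W)$. If a curve $\delta$ crosses $c$, then $d_c(\delta,T_c^n\delta)\to\infty$, where $T_c$ is the Dehn twist.

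\subsection{Axial surfaces}

In the rest of this section $\Sigma$ is axial. Neither of $e_\pm$ is a puncture, since a finite-type subsurface containing the punctures among $e_\pm$ would be non-displaceable. Let $G_0$ be the subgroup, of index at most two, which fixes $e_+$ and $e_-$. Put $E^\circ=E\setminus\{e_+,e_-\}$.

As in \cite{SC}, a \emph{separating curve} is one which separates $e_+$ from $e_-$. Its \emph{right side} $\alpha_+$ faces $e_+$ and its \emph{left side} $\alpha_-$ faces $e_-$. Let $\cC$ be the countable set of isotopy classes of separating curves, and fix $o\in\cC$. Write $\alpha\le\beta$ if $\beta$ has a representative in $\alpha_+$, and let $[\alpha,\beta]$ be the block between them. Any two elements of $\cC$ have a common upper bound.

The \emph{type} of a block is its homeomorphism class, which is given by its genus and its space of ends. Let $M$ be the set of types of blocks. Gluing two blocks adds their genera and takes the disjoint union of their ends. So gluing is a commutative operation on types, and we write it as $+$.

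\begin{lem}\label{lem:axial}
The following hold.
\begin{enumerate}
\item For every finite-type subsurface $W$ and separating curve $\gamma$, there are $f,f'\in G_0$ with $f(W)\subset\gamma_+$ and $f'(W)\subset\gamma_-$.
\item $G_0$ acts transitively on $\cC$, and on the blocks of each type. In particular, blocks of each type start and end at each separating curve, and $M$ is a commutative monoid.
\item The stabilizer $V$ of $o$ in $G$ is open and CB.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Enlarge $W$ so that it contains $\gamma$. We first displace $W$ by an element of $G_0$. If $G\ne G_0$, fix $t\notin G_0$, and let $g$ displace a finite-type subsurface containing $W\cup t(W)$. Then $g$ and $gt$ both displace $W$, and one of them lies in $G_0$. So let $f\in G_0$ displace $W$. If $f(W)\subset\gamma_+$, then $f^{-1}(\gamma)\subset\gamma_-$, and hence $f^{-1}(W)\subset\gamma_-$. The case $f(W)\subset\gamma_-$ is symmetric.

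(2) Let $[\alpha,\beta]$ have type $m$. By (1), $\beta_+$ contains a sequence of disjoint blocks of type $m$ converging to $e_+$. So $\beta_+$ is a concatenation of blocks of types $r_1,m,r_2,m,\dots$, and $\alpha_+$ is a concatenation of blocks of types $m,r_1,m,r_2,\dots$. Since $m+r_i=r_i+m$, there is a homeomorphism $\alpha_+\to\beta_+$ fixing $e_+$. Likewise $\alpha_-\cong\beta_-$. Using common upper bounds, we see that all right sides are homeomorphic in this way, and so are all left sides. Gluing such homeomorphisms proves (2).

(3) Stabilizers of curves are open. Each element of $V\cap G_0$ is a product of one supported in $o_-$ and one supported in $o_+$. Given $W$, choose $f$ with $f(W)\subset o_+$. The elements supported in $o_-$ all lie in $fV_Wf^{-1}$, so they form a CB set by Rosendal's criterion. The same holds for $o_+$.
\end{proof}

\subsection{Graphs of separating curves}

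An \emph{$m$-step} is a pair of curves bounding a block of type $m$. For a finite set $F\subset M$, let $\Gamma_F$ be the graph with vertex set $\cC$ whose edges are the $m$-steps with $m\in F$. It need not be connected. The group $G$ acts on each $\Gamma_F$.

A subset of $\cC$ is \emph{bounded} if it lies in a ball about $o$ in some $\Gamma_F$. Any two curves are joined by two steps, so the choice of $o$ is irrelevant. A coloring $\chi\colon\cC\to\{0,1\}$ is \emph{admissible} if, for each $m\in M$, the endpoints of the $m$-steps on which $\chi$ is not constant form a bounded set.

\begin{lem}\label{lem:model}
A set $A\subset G$ is CB if and only if $A\cdot o$ is bounded. If every admissible coloring is constant outside a bounded set, then $e(G)\le1$.
\end{lem}

\begin{proof}
Choose $h_m\in G_0$ so that $o\le h_mo$ is an $m$-step. By Lemma \ref{lem:axial}, if $go$ and $g'o$ form an $m$-step, then $g^{-1}g'$ lies in the CB set $S_m=Vh_m^{\pm1}V$. So the preimage of a bounded set is CB. Conversely, a CB set $A$ lies in some $(F'V)^k$ with $F'$ finite. Choose $F$ so that each element of $F'$ moves $o$ a distance at most two in $\Gamma_F$. Then $A\cdot o$ lies in the ball of radius $2k$.

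If $X\subset G$ is almost invariant, then $XV\setminus X\subset\partial_VX$ is CB. Hence $XV$ is almost invariant, and its indicator descends to a coloring of $\cC=G/V$. This coloring is admissible because each $\partial_{S_m}(XV)$ is CB.
\end{proof}

\section{Example: the Jacob's ladder}\label{sec:ladder}

The Jacob's ladder has two ends, both accumulated by genus. It is axial, and its blocks are compact. To connect its far left to its far right by a detour, we exchange a collection of handles on the left with a collection on the right. The construction will be used again, so we give it for any axial surface $\Sigma$.

\subsection{Pockets and gauges}

A \emph{pocket} is a subsurface with one boundary curve which has neither $e_+$ nor $e_-$ as an end. Its \emph{type} is again given by its genus and its space of ends. A block of type $m$ contains a pocket of type $m$ whose complement is a pair of pants. To see this, remove a neighborhood of the boundary together with an arc joining its two components.

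\begin{defn}
A \emph{gauge} for $m\in M$ is a finite-valued, $G_0$-invariant pseudometric $\rho$ on $\cC$, together with a function $\omega(n)\to\infty$, with the following property. If a pocket of type $nm$ lies on the right of one of the curves $\alpha,\beta$ and on the left of the other, then $\rho(\alpha,\beta)\ge\omega(n)$.
\end{defn}

By Lemma \ref{lem:axial}(2), a gauge is constant on the steps of each type. So bounded sets have finite $\rho$-diameter.

\begin{prop}\label{prop:gauge}
If some $m\in M$ has a gauge, then $G$ is one-ended.
\end{prop}

\begin{proof}
A \emph{line} is a sequence $(\alpha_n)_{n\in\bZ}$ in which each $\alpha_n\le\alpha_{n+1}$ is an $m$-step. Every curve lies on a line, and $\rho(\alpha_i,\alpha_j)\ge\omega(j-i)$ for $i<j$. Hence a line has only finitely many terms in each bounded set, and $G$ is not CB. Let $\chi$ be admissible, and let $\cB$ be a bounded set containing the endpoints of all $m$-steps on which $\chi$ is not constant. Along any line, $\chi(\alpha_n)$ has a limit as $n\to+\infty$ and as $n\to-\infty$.

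\emph{The two limits agree.} Choose pockets $D_-\subset[\alpha_{-n},\alpha_0]$ and $D_+\subset[\alpha_0,\alpha_n]$ of type $nm$ whose complement in $[\alpha_{-n},\alpha_n]$ is a four-holed sphere. There is a homeomorphism $\sigma$ supported in $[\alpha_{-n},\alpha_n]$ which exchanges $D_-$ and $D_+$. The curves $\sigma(\alpha_j)$ with $-n\le j\le n$ form a path of $m$-steps from $\alpha_{-n}$ to $\alpha_n$. If $j\le0$, then $D_-=\sigma(D_+)$ lies on the right of $\sigma(\alpha_j)$ and on the left of $\alpha_0$. If $j\ge0$, then $D_+=\sigma(D_-)$ lies on the left of $\sigma(\alpha_j)$ and on the right of $\alpha_0$. So $\rho(\sigma(\alpha_j),\alpha_0)\ge\omega(n)$ for all $j$. For large $n$ the path therefore misses $\cB$, and $\chi(\alpha_{-n})=\chi(\alpha_n)$.

The left half of one line through $\alpha$ and the right half of another again form a line. So all lines through $\alpha$ have the same limit, which we call $\chi_\infty(\alpha)$.

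\emph{The function $\chi_\infty$ is constant.} It suffices to compare curves $\alpha_0\le\beta_0$. Let $m'$ be the type of $[\alpha_0,\beta_0]$. Given an $m'$-step $\alpha_n\le\beta_n$, choose an $m$-step $\beta_n\le\beta_{n+1}$. The block $[\alpha_n,\beta_{n+1}]$ has type $m'+m=m+m'$. So it contains a curve $\alpha_{n+1}$ such that $\alpha_n\le\alpha_{n+1}$ is an $m$-step and $\alpha_{n+1}\le\beta_{n+1}$ is an $m'$-step. This produces the right halves of two lines. Admissibility for $m'$ gives $\chi(\alpha_n)=\chi(\beta_n)$ for large $n$.

\emph{Conclusion.} Choose $N$ with $\omega(n)>\diam_\rho\cB$ for all $n>N$. Suppose that $\alpha$ cannot be reached from $\cB$ in at most $N$ steps of type $m$; this excludes only a bounded set. On a line through $\alpha$, at most one of the two halves meets $\cB$. The color is constant along the other half, so $\chi(\alpha)=\chi_\infty$. Lemma \ref{lem:model} completes the proof.
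\end{proof}

\subsection{Homological distance}

Handles can be counted in homology, an idea also used in \cite{GRV}. Let $H$ be the quotient of $H_1(\Sigma;\bQ)$ by the radical of the intersection form, and let $\Lambda(\alpha)\subset H$ be the image of $H_1(\alpha_+;\bQ)$. Put
\[
\rho(\alpha,\beta)=\dim\frac{\Lambda(\alpha)}{\Lambda(\alpha)\cap\Lambda(\beta)}+\dim\frac{\Lambda(\beta)}{\Lambda(\alpha)\cap\Lambda(\beta)}.
\]

\begin{lem}\label{lem:homology}
If every block has finite genus, then $\rho$ is a gauge for every type $m$ of positive genus.
\end{lem}

\begin{proof}
The function $\rho$ is $G_0$-invariant, and each summand satisfies the triangle inequality. Suppose $\alpha\le\beta$ and $[\alpha,\beta]$ has genus $g$. The homology of this block is spanned by $2g$ classes together with curves that disconnect it. The latter also disconnect $\Sigma$, so they vanish in $H$. Thus $\Lambda(\beta)$ has codimension at most $2g$ in $\Lambda(\alpha)$. Using common upper bounds, we find that $\rho$ is finite.

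A pocket of type $nm$ has genus at least $n$. If it lies on the right of $\alpha$ and on the left of $\beta$, then it gives a $2n$-dimensional subspace of $\Lambda(\alpha)$ on which the intersection form is nondegenerate. This subspace is orthogonal to $\Lambda(\beta)$, and so meets it trivially. Hence $\rho(\alpha,\beta)\ge2n$.
\end{proof}

\subsection{Main theorem (special case)}

Proposition \ref{prop:gauge} and Lemma \ref{lem:homology} give the following.

\begin{thm}\label{thm:ladder}
Let $\Sigma$ be axial. If every block has finite genus and some block has positive genus, then $G$ is one-ended. In particular, this holds for the Jacob's ladder.\qed
\end{thm}

\section{Axial surfaces}\label{sec:axial}

Throughout this section $\Sigma$ is axial. We call it \emph{cocompact} if there is a block whose set of ends meets every $G_0$-orbit in $E^\circ$.

\subsection{Hamming distance}

If Theorem \ref{thm:ladder} does not apply, then either $\Sigma$ has genus zero or some end in $E^\circ$ is accumulated by genus. In the cocompact case we build a gauge by measuring sets of ends.

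\begin{prop}\label{prop:hamming}
Suppose that $\Sigma$ is cocompact and not saturated. Suppose also that $\Sigma$ has genus zero or that some end in $E^\circ$ is accumulated by genus. Then $G$ is one-ended.
\end{prop}

\begin{proof}
Let $B$ be a block witnessing cocompactness, with type $m$ and set of ends $Z$. For a compact open set $Q\subset E^\circ$, let $\|Q\|$ be the least $n\ge0$ such that $Q$ embeds in $nZ$. It is finite, because finitely many translates of $Z$ cover $Q$. It is also monotone, subadditive and invariant under homeomorphisms. So
\[
\rho(\alpha,\beta)=\|\End(\alpha_+)\,\triangle\,\End(\beta_+)\|
\]
is a $G_0$-invariant pseudometric. It satisfies the inequality required of a gauge for $m$, with the nondecreasing function $\omega(n)=\|nZ\|$. By Proposition \ref{prop:gauge}, it remains to show that $\omega$ is unbounded.

Suppose $\omega\le N$, with $N\ge1$. Then the end space of every type $m'$ embeds in $NZ$, the end space of a block of type $Nm$. The complement of its image is the end space of some block, of type $r$ say. Thus $m'+r$ and $Nm$ have homeomorphic end spaces. They also have the same genus: either $\Sigma$ has genus zero, or $Z$ contains an end accumulated by genus. So $m'+r=Nm$. Since $m'$ was arbitrary, $\Sigma$ is saturated, a contradiction.
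\end{proof}

\subsection{Pushing a pocket}

When $\Sigma$ is not cocompact, we will see that every $\Gamma_F$ is disconnected. The argument is then a variant of the classical one for a group with an infinite normal subgroup contained in a finitely generated subgroup of infinite index. The role of the normal subgroup is played by the following maps.

Let $D$ be a pocket. A \emph{push} of $D$ is a power of $T_cT_{c'}^{-1}$, where $c$, $c'$ and $\partial D$ bound a pair of pants outside $D$.

\begin{lem}\label{lem:push}
Let $D$ be a pocket of type $m$, let $f$ be a push of $D$, and let $\alpha$ be a separating curve disjoint from $D$. Then $\alpha$ and $f(\alpha)$ are joined by a path of $m$-steps.
\end{lem}

\begin{proof}
Collapse $D$ to a point $p$. In the resulting surface, $c$ and $c'$ bound an annulus, so $\alpha$ and $f(\alpha)$ are isotopic. A generic isotopy passes through $p$ finitely many times. The curves just before and just after each passage may be taken to bound an annulus containing $p$. In $\Sigma$ they form an $m$-step.
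\end{proof}

\begin{prop}\label{prop:noncocompact}
If $\Sigma$ is not cocompact, then $G$ is one-ended.
\end{prop}

\begin{proof}
Let $F\subset M$ be finite. Some block contains blocks of all the types in $F$, and its ends miss the $G_0$-orbit of some $z_F\in E^\circ$. By Lemma \ref{lem:axial}(2), this orbit misses every block with type in $F$. Consequently,
\begin{equation}\label{eq:partition}
\text{curves in the same component of $\Gamma_F$ induce the same partition of $G_0\cdot z_F$.}
\end{equation}
Let $m_F$ be the type of a block which has $z_F$ as an end. By \eqref{eq:partition}, the endpoints of any $m_F$-step lie in different components of $\Gamma_F$. In particular $\cC$ is unbounded, so $G$ is not CB.

Fix a type $m$ with at least one end.

\emph{Claim. If $D$ is a pocket of type $m$ and $\alpha$ is a separating curve disjoint from $D$, then the images of $\alpha$ under the pushes of $D$ form an unbounded set.}

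Suppose they lie in a ball about $\alpha$ in $\Gamma_{F'}$, where we may assume $m\in F'$. By Lemma \ref{lem:axial}(1), the orbit of $z_{F'}$ contains an end $z_-$ on the left of $\alpha$ and an end $z_+$ on its right. Neither is an end of $D$, since $D$ lies in a block of type $m$. Choose a curve $c$ outside $D$ which separates $\{e_+,z_-\}$ from $\{e_-,z_+\}$. By \eqref{eq:partition}, every curve in the component of $\alpha$ separates $\{e_-,z_-\}$ from $\{e_+,z_+\}$, and therefore crosses $c$ essentially. Adjacent curves are disjoint, so $d_c(\alpha,\cdot)$ is bounded on the ball.

Let $c'$ be a band sum of $c$ and $\partial D$, and put $f=T_cT_{c'}^{-1}$. Since $D$ has an end, $c'$ is not isotopic to $c$. So some curve $\delta$ crosses $c$ and misses $c'$, and $d_c(\delta,f^n\delta)=d_c(\delta,T_c^n\delta)\to\infty$. As $f$ fixes $c$, it preserves $d_c$, and hence $d_c(\alpha,f^n\alpha)\to\infty$ as well. This contradiction proves the claim.

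Now let $\chi$ be admissible. Choose $F\ni m$ such that the component $\cC_F$ of $o$ in $\Gamma_F$ contains every $m$-step on which $\chi$ is not constant. Let $\alpha,\beta\notin\cC_F$, and take a pocket $D$ of type $m$ to the right of both. If $f$ is a push of $D$, then the paths given by Lemma \ref{lem:push} miss $\cC_F$. So $\chi(f\alpha)=\chi(\alpha)$ and $\chi(f\beta)=\chi(\beta)$. On the other hand, $f\alpha$ and $f\beta$ are joined by two steps whose types do not depend on $f$. By admissibility, $\chi(f\alpha)=\chi(f\beta)$ whenever $f\alpha$ lies outside a certain bounded set, and the claim provides such an $f$. Thus $\chi$ is constant on $\cC\setminus\cC_F$.

Finally, every $\alpha\in\cC_F$ is joined by an $m_F$-step to a curve outside $\cC_F$. The two curves have the same color except when $\alpha$ lies in a bounded set. Now apply Lemma \ref{lem:model}.
\end{proof}

\subsection{Saturated surfaces and flux}\label{sec:saturated}

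Suppose that $\Sigma$ is saturated. This means that there is $u\in M$ of which every $m\in M$ is a summand. Write $u=2u+r$ and put $w=u+r$. Then $w+w=w$, and every type is a summand of $w$. These properties determine $w$, since a second such type $w'$ satisfies $w=w+w'=w'$.

\begin{defn}
The \emph{flux group} of $\Sigma$ is $K(\Sigma)=\{m+w:m\in M\}$.
\end{defn}

This is a countable abelian group with identity $w$. Indeed, if $m+s=w$, then $s+w$ is inverse to $m+w$. For $\alpha,\beta\in\cC$, choose $\gamma\ge\alpha,\beta$ and define the \emph{flux}
\[
\Phi(\alpha,\beta)=(\type[\alpha,\gamma]+w)-(\type[\beta,\gamma]+w)\in K(\Sigma).
\]
Moving $\gamma$ to the right adds the same element to both terms, so $\Phi$ does not depend on $\gamma$. It is $G_0$-invariant and satisfies $\Phi(\alpha,\beta)+\Phi(\beta,\delta)=\Phi(\alpha,\delta)$. An element of $G\setminus G_0$ reverses the order $\le$ and preserves types, so it changes the sign of $\Phi$.

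\begin{prop}\label{prop:flux}
If $\Sigma$ is saturated, then $G$ has an open, normal, CB subgroup $N$ with $G/N\cong K(\Sigma)\rtimes\bZ/2$, where $\bZ/2$ acts by inversion.
\end{prop}

\begin{proof}
The map $\varphi(g)=\Phi(o,go)$ is a homomorphism $G_0\to K(\Sigma)$, and it is onto by Lemma \ref{lem:axial}(2). Its kernel $N$ contains $V\cap G_0$, so it is open.

Let $g\in N$, and choose $\gamma\ge o,go$. Take $s\in M$ with $\type[o,\gamma]+s=w$, and let $\gamma\le\gamma'$ be an $(s+w)$-step. Then $[o,\gamma']$ has type $w$, and
\[
\type[go,\gamma']=\type[go,\gamma]+w+s=\type[o,\gamma]+w+s=w.
\]
So $go$ is within two $w$-steps of $o$. By Lemma \ref{lem:model}, $N$ is CB.

The same choice of $\gamma'$ shows that every block extends to the right to a block of type $w$. Hence $o_+$ is an infinite concatenation of blocks of type $w$, and by symmetry so is $o_-$. It follows that some $t\in G$ fixes $o$ and exchanges its sides. Then $t^2\in N$ and $\varphi(tgt^{-1})=\Phi(to,tgo)=-\varphi(g)$ for $g\in G_0$. So $N$ is normal in $G$, with the stated quotient.
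\end{proof}

\begin{prop}\label{prop:tame}
If $\Sigma$ is saturated and tame, then $K(\Sigma)$ is trivial.
\end{prop}

\begin{proof}
Let $Z$ be the set of ends of a block of type $w$. Every compact open subset of $E^\circ$ embeds in $Z$. For $x\in E^\circ$, the set $\{y\in Z:x\preceq y\}$ is therefore nonempty, and it is compact. So every $\preceq$-chain in $E^\circ$ has an upper bound in $E^\circ$. By Zorn's lemma, each $x\in E^\circ$ satisfies $x\preceq y$ for some $y$ which is maximal in $E^\circ$. This $y$ is an immediate predecessor of $e_\pm$, so it has a stable neighborhood $U\subset E^\circ$. Some clopen neighborhood $Q$ of $x$ embeds in $U$.

Since $nU$ embeds in $Z$ for every $n$, infinitely many points of $Z$ are locally homeomorphic to $y$. Choose a sequence of distinct such points converging to some $y_\infty\in Z$. By stability, $Z$ contains disjoint clopen copies of $Q$ converging to $y_\infty$. Shifting along these copies shows that $Z\sqcup Q'\cong Z$ for every clopen $Q'\subset Q$.

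The end space of any type $m$ is a finite disjoint union of such sets $Q'$. So $m+w$ and $w$ have homeomorphic end spaces. They have the same genus, since either $w$ has infinite genus or all blocks have genus zero. Hence $m+w=w$.
\end{proof}

\section{Non-displaceable subsurfaces}\label{sec:nondisp}

In this section $\Sigma$ has a non-displaceable subsurface of finite type. Let $\cW$ be the set of all such subsurfaces with essential boundary and with $3g-3+n\ge4$, where $g$ is the genus and $n$ counts punctures and boundary curves. A subsurface containing a non-displaceable one is non-displaceable. So $\cW$ is nonempty and $G$-invariant, and any two of its members lie in a third.

For $W\in\cW$, let $P_W\le G$ be the group of mapping classes supported in $W$. It acts on $C(W)$ with finitely many orbits of vertices and edges, and with finitely generated vertex stabilizers \cite{FM}.

\subsection{Colorings of curve graphs}

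The first lemma comes from the proof in \cite{MR} that $G$ is not CB.

\begin{lem}[Mann--Rafi]\label{lem:length}
If $W\in\cW$, $c\in C(W)$ and $B\subset G$ is CB, then $(B\cap P_W)\cdot c$ is bounded in $C(W)$.
\end{lem}

\begin{proof}
Let $\mu\ni c$ be a finite set of curves filling $W$. For every $g\in G$ and every translate $W'$ of $W$, the projection $\pi_{W'}(g\mu)$ is nonempty, since otherwise $gW$ could be isotoped off $W'$. Put
\[
\ell(g)=\sup_{W'\in G\cdot W}\diam_{W'}\bigl(\pi_{W'}(\mu)\cup\pi_{W'}(g\mu)\bigr).
\]
This is finite, because it is bounded in terms of intersection numbers. It satisfies $\ell(gh)\le\ell(g)+\ell(h)$, and it is constant on the open subgroup fixing each curve of $\mu$. By Rosendal's criterion, $\ell$ is bounded on $B$. Finally, $d_W(c,kc)\le\ell(k)$ for $k\in P_W$.
\end{proof}

Wright proved that, when $3g-3+n\ge4$, every sphere in the curve graph spans a connected subgraph \cite[Theorem 1.1]{Wright}. A vertex outside a ball is joined to the next larger sphere by part of a geodesic to the center. Hence \emph{the complement of every ball in $C(W)$ is connected}.

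Fix an almost invariant set $X\subset G$, with indicator $\chi$.

\begin{lem}\label{lem:limit}
For $g\in G$ and $W\in\cW$, there is $\chi_\infty(g,W)\in\{0,1\}$ with the following property. For any $c\in C(W)$, we have $\chi(gk)=\chi_\infty(g,W)$ for all $k\in P_W$ with $d_W(c,kc)$ sufficiently large.
\end{lem}

\begin{proof}
The choice of $c$ is irrelevant. Let $c_1,\dots,c_r$ represent the $P_W$-orbits of vertices. Choose a finite symmetric set $S\subset P_W$ which contains generators for the stabilizer of each $c_i$, and such that every oriented edge is a translate of some $(c_i,sc_j)$ with $s\in S$. By Lemma \ref{lem:length}, there is a ball $\cB\subset C(W)$ containing $kc_i$ for every $i$ and every $k\in P_W$ with $gk\in\partial_SX$.

For a vertex $v=kc_i$ outside $\cB$, put $\bar\chi(v)=\chi(gk)$. The possible choices of $k$ form a coset of the stabilizer of $c_i$. This coset is connected by right multiplication by elements of $S$, and its translate by $g$ misses $\partial_SX$. So $\bar\chi$ is well defined. An edge outside $\cB$ has the form $(kc_i,ksc_j)$ with $gk\notin\partial_SX$, so its endpoints have the same color. Since the complement of $\cB$ is connected, $\bar\chi$ is constant.
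\end{proof}

\subsection{One-endedness}

It remains to compare the limits for different $g$ and $W$.

\begin{thm}\label{thm:nondisp}
If $\Sigma$ has a non-displaceable subsurface of finite type, then $G$ is one-ended.
\end{thm}

\begin{proof}
Let $W\in\cW$, and let $\psi\in P_W$ be pseudo-Anosov on $W$. By Lemma \ref{lem:length}, each CB set contains $\psi^n$ for only finitely many $n\in\bZ$. In particular, $G$ is not CB. By Lemma \ref{lem:limit}, $\chi(g\psi^n)=\chi_\infty(g,W)$ when $|n|$ is large. We first show that
\begin{equation}\label{eq:far}
\chi(g)=\chi_\infty(g,W)\quad\text{for all $g$ outside a CB set, which depends on $W$.}
\end{equation}
Put $B=\partial_{\{\psi,\psi^{-1}\}}X$. If one of the two rays $(g\psi^{\pm n})_{n\ge0}$ misses $B$, then $\chi$ is constant along it and the equality holds. Otherwise $g\psi^i,g\psi^{-j}\in B$ for some $i,j\ge0$. Then $\psi^{i+j}\in B^{-1}B$, so $i+j\le N$ for a constant $N$ independent of $g$. Thus $g$ lies in the CB set $B\{1,\psi^{-1},\dots,\psi^{-N}\}$. This proves \eqref{eq:far}.

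Now suppose $W\subset W'\in\cW$. By its definition, $\chi_\infty(g,W')$ is unchanged when $g$ is multiplied on the right by an element of $P_{W'}$, and $\psi\in P_{W'}$. Applying \eqref{eq:far} to $W'$ gives, for large $n$,
\[
\chi_\infty(g,W)=\chi(g\psi^n)=\chi_\infty(g\psi^n,W')=\chi_\infty(g,W').
\]
Any two members of $\cW$ lie in a third, so $\chi_\infty(g,W)$ does not depend on $W$. Call it $\chi_\infty(g)$.

Finally, let $f\in G$. The element $\psi'=f\psi f^{-1}$ is pseudo-Anosov on $fW$. For large $n$ we have $\psi'^n\notin\partial_{\{f\}}X$, and so
\[
\chi_\infty(f)=\chi(f\psi^n)=\chi(\psi'^nf)=\chi(\psi'^n)=\chi_\infty(1).
\]
Hence $\chi_\infty$ is constant. By \eqref{eq:far}, $\chi$ is constant outside a CB set.
\end{proof}

\section{Prescribing the flux group}\label{sec:construction}

Fix a countable abelian group $A$. We will construct a space $X\cong X\sqcup X$ whose clopen subsets carry an additive topological invariant with values in $A$. The space contains marked points with labels $1,2,3,\dots$, and each label occurs infinitely often. Near any given point, however, either all the odd labels or all the even labels occur finitely often. The invariant is read from the growth of these finite counts.

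\subsection{A refinement monoid}

Fix an additive surjection $\tau\colon\bZ[t]\to A$. Let $H$ be the countable group of integer sequences $x=(x_k)_{k\ge1}$ such that
\[
x_k=r\cdot k!+p(k)\quad\text{for all large $k$,}
\]
for some $r\in\bQ$ and $p\in\bZ[t]$. The sequence determines $r$ and $p$. Put $\lambda(x)=r$ and $\theta(x)=\tau(p)$. The homomorphism $(\lambda,\theta)\colon H\to\bQ\times A$ is onto, and it is unaffected by changing finitely many terms. Let $P$ be the set of $x\in H$ with $\lambda(x)>0$ and all $x_k\ge0$. Write $\infty$ for the sequence with every term equal to $\infty$, and call all other sequences \emph{finite}.

Let $R$ consist of the following triples.
\begin{itemize}
\item \emph{Small} triples $(x,y,0)$, where $x$ and $y$ are finitely supported sequences of nonnegative integers.
\item \emph{Large} triples $(x,y,a)$, where $x,y\in P\cup\{\infty\}$ and $a\in A$, subject to $\theta(x)=a$ if $x$ is finite and $\theta(y)=a$ if $y$ is finite.
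\end{itemize}
Under coordinatewise addition, $R$ is a countable commutative monoid. It is \emph{conical}, meaning that $s+t=0$ implies $s=t=0$.

\begin{lem}\label{lem:refinement}
$R$ has the refinement property: if $s_1+s_2=t_1+t_2$, then there is a $2\times2$ matrix over $R$ with row sums $s_1,s_2$ and column sums $t_1,t_2$.
\end{lem}

\begin{proof}
Suppose one of the four elements, say $s_1$, is small. Write $s_1=s'+s''$, where $s'$ and $s''$ are small and their sequences are termwise at most those of $t_1$ and $t_2$ respectively. Then $t_1-s'$ and $t_2-s''$ lie in $R$, and the rows $(s',s'')$ and $(t_1-s',t_2-s'')$ give the matrix.

Now suppose all four are large. Choose a matrix $(a_{ij})$ over $A$ whose row and column sums are the third coordinates. We treat the two sequence coordinates separately. Let $x_1+x_2=x_1'+x_2'$ be the equation in one of them. We need $z_{ij}\in P\cup\{\infty\}$ with row sums $x_i$ and column sums $x'_j$, such that $\theta(z_{ij})=a_{ij}$ whenever $z_{ij}$ is finite.

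If all four sequences are finite, choose $z_{11}\in H$ with
\[
\lambda(z_{11})=\frac{\lambda(x_1)\lambda(x_1')}{\lambda(x_1+x_2)},\qquad\theta(z_{11})=a_{11},
\]
and define the other entries by subtraction. Every entry has $\lambda>0$ and the required value of $\theta$. In particular, the $k$th terms are nonnegative for large $k$. For each remaining $k$, replace them by a matrix of nonnegative integers with the same row and column sums.

Otherwise we may assume $x_1=x_1'=\infty$. Choose $z_{22}\in P$ with $\theta(z_{22})=a_{22}$. If $\lambda(z_{22})$ is small enough and enough initial terms are set to zero, then $z_{21}=x_2-z_{22}$ and $z_{12}=x_2'-z_{22}$ lie in $P\cup\{\infty\}$. Take $z_{11}=\infty$.
\end{proof}

A \emph{Stone space} will mean a compact, metrizable, totally disconnected space. A \emph{V-measure} on a Stone space is a finitely additive function $\mu$ from its clopen sets to $R$ with two properties. It vanishes only on the empty set, and whenever $\mu(U)=s+t$, there is a clopen partition $U=U_1\sqcup U_2$ with $\mu(U_1)=s$ and $\mu(U_2)=t$. V-measures restrict to clopen subsets, and by refinement they extend to finite disjoint unions. The next lemma is due to Vaught and Dobbertin \cite{Dobbertin}. We recall the proof.

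\begin{lem}\label{lem:vaught}
Every nonzero $u\in R$ is the total mass of a V-measure on a Stone space. Any two such spaces are related by a measure-preserving homeomorphism.
\end{lem}

\begin{proof}
We build an inverse sequence of finite sets $Y_n$ with weights in $R\setminus\{0\}$, such that the weight of a point is the sum of the weights of its preimages. Let $Y_0$ be a point of weight $u$. A task consists of a subset $U$ of some $Y_n$ and a decomposition $s+t$ of its weight. To perform it at a later level, use refinement to split each point lying over $U$ into two parts, so that the first parts sum to $s$ and the second parts to $t$. Discard parts of weight zero. Each level creates countably many tasks, so we can schedule them all. The inverse limit is the required space, since $R$ is conical.

For uniqueness, suppose we have finite clopen partitions of the two spaces, matched so that corresponding pieces have equal measure. Any refinement of one can be matched by a refinement of the other. Refine alternately so that the mesh tends to zero on both sides. The matchings define the homeomorphism.
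\end{proof}

\subsection{The space of ends}

Let $(Y,\mu)$ be given by Lemma \ref{lem:vaught} for $u=(\infty,\infty,0)$. For a triple $(x,y,a)$, call $x_k$ its $(2k-1)$st \emph{count} and $y_k$ its $(2k)$th count. Let $\delta_j$ be the small triple whose $j$th count is $1$ and whose other counts are $0$. Since $\delta_j$ is not a sum of two nonzero elements, a clopen set of measure $\delta_j$ is a single isolated point. We give such a point the \emph{label} $j$.

The number of points with label $j$ in a clopen set $U$ equals the $j$th count of $\mu(U)$. Indeed, $n\delta_j$ is a summand of $\mu(U)$ exactly when $n$ is at most that count. Similarly, a clopen set of small measure consists of finitely many labeled points. So each clopen neighborhood of an unlabeled point has large measure, and it contains points with every sufficiently large label.

We now make the labels visible in the topology, using incomparable ends of the kind constructed in \cite{MR2}. Let $L_j$ be the one-point compactification of countably many disjoint copies of the disjoint union of a Cantor set and the ordinal interval $[0,\omega^j]$. Take the point at infinity as its base point. Shifting along the copies shows the following.
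\begin{equation}\label{eq:absorb}
\text{If $Q\subset L_j$ is clopen and omits the base point, then $L_j\sqcup Q\cong L_j\cong L_j\setminus Q$.}
\end{equation}
Form $X$ from $Y$ by attaching a copy of $L_j$, along its base point, at each point with label $j$, so that the diameters of the attached pieces tend to zero. Then $X$ is a Stone space. Let $q\colon X\to Y$ be the retraction which collapses the pieces.

Call a point \emph{scattered} if it has a countable neighborhood. The points of $Y$ are exactly the points of $X$ which are not scattered but are limits of scattered points. Such a point has label $j$ exactly when, in all of its sufficiently small neighborhoods, the largest Cantor--Bendixson rank of a scattered point is $j$. Therefore \emph{every homeomorphism between clopen subsets of $nX$ preserves $nY$ and the labels}.

For a clopen set $U\subset nX$, let $\nu(U)\in A$ be the third coordinate of $\mu(U\cap nY)$. This function is finitely additive. Call $U$ \emph{full} if it contains infinitely many points with each label.

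\begin{lem}\label{lem:invariant}
Homeomorphic clopen subsets of $nX$ have the same value of $\nu$. Conversely, full clopen subsets with the same value of $\nu$ are homeomorphic.
\end{lem}

\begin{proof}
Call a clopen set \emph{thin} if at least one of the two sequences in its measure is finite. For a thin set, $\nu$ is obtained by applying $\theta$ to that sequence. The sequence counts labeled points, so it is preserved by homeomorphisms. Next, choose $x,y\in P$ with $\theta(x)=a$ and $\theta(y)=0$. Then
\begin{equation}\label{eq:thin}
(\infty,\infty,a)=(x,\infty,a)+(\infty,y,0).
\end{equation}
So every clopen set is thin or is a disjoint union of two thin clopen sets. Additivity gives the first assertion.

Now let $U$ be full. By compactness, $U$ agrees with $q^{-1}(U\cap nY)$ outside finitely many attached pieces. If $U$ contains the base point of one of these copies of $L_j$, then it meets that copy in a set homeomorphic to $L_j$, by \eqref{eq:absorb}. If it does not, then by \eqref{eq:absorb} the intersection can be absorbed into another copy of $L_j$ contained in $U$. Hence $U\cong q^{-1}(U\cap nY)$.

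If $U'$ is also full and $\nu(U')=\nu(U)=a$, then $U\cap nY$ and $U'\cap nY$ both have measure $(\infty,\infty,a)$. Lemma \ref{lem:vaught} gives a measure-preserving homeomorphism between them. It preserves labels, so it extends over the attached pieces. The extension is a homeomorphism because their diameters tend to zero.
\end{proof}

\subsection{The surface}

Let $S$ be the genus zero surface with two boundary circles and end space $X$. Let $\Sigma_A$ be obtained by gluing a bi-infinite chain of copies of $S$. Its end space is the compactification of $\bZ\times X$ by two points $e_\pm$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Every finite-type subsurface of $\Sigma_A$ is displaced by a translation of the chain. Every end $x$ satisfies $x\preceq e_+$ and $x\preceq e_-$. By \eqref{eq:thin}, each end other than $e_\pm$ has a thin neighborhood. The full set $X$ does not embed in a thin set, but it embeds in every neighborhood of $e_\pm$. So $e_+$ and $e_-$ are the only maximal ends, and $\Sigma_A$ is axial.

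All blocks have genus zero, so their types are determined by their end spaces. These are exactly the clopen subsets of the spaces $nX$. The sets $X$ and $X\sqcup X$ are full and have $\nu=0$, so they are homeomorphic by Lemma \ref{lem:invariant}. Thus the type $w$ of $S$ satisfies $w+w=w$, and every type is a summand of $w$. Hence $\Sigma_A$ is saturated.

By Lemma \ref{lem:invariant}, $\nu$ defines a homomorphism $K(\Sigma_A)\to A$. It is injective, because each type $m+w$ has full end space. It is surjective, because $\mu(Y)=(\infty,\infty,a)+(\infty,\infty,-a)$ shows that $X$ has a clopen subset with $\nu=a$ for each $a\in A$.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) If $\Sigma$ has a non-displaceable subsurface of finite type, apply Theorem \ref{thm:nondisp}. Suppose $\Sigma$ is axial and not saturated. If all blocks have finite genus and some block has positive genus, apply Theorem \ref{thm:ladder}. Otherwise $\Sigma$ has genus zero or some end in $E^\circ$ is accumulated by genus. Then Proposition \ref{prop:hamming} applies if $\Sigma$ is cocompact, and Proposition \ref{prop:noncocompact} applies if it is not.

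(2) The subgroup is given by Proposition \ref{prop:flux}. By Lemma \ref{lem:quotient},
\[
e(G)=e(K(\Sigma)\rtimes\bZ/2)=e(K(\Sigma)).
\]
This is $0$ if $K(\Sigma)$ is finite, and otherwise it is given by Lemma \ref{lem:abelian}.

(3) This is Lemma \ref{lem:reduction}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
(1) The first statement follows from Theorem \ref{thm:A} and Proposition \ref{prop:tame}. Avenue surfaces are tame, and their mapping class groups are not CB. The plane minus a Cantor set has a Cantor class of maximal ends and a second maximal class. So it has a non-displaceable subsurface of finite type, as in the proof of Lemma \ref{lem:reduction}.

(2) If $e(G)=2$, then $\Sigma$ is saturated and $K(\Sigma)\cong\bZ\oplus T$ with $T$ finite. The preimage of $T$ in $G$ is open, normal and CB, and the quotient is $\bZ\rtimes\bZ/2$. Conversely, by Lemma \ref{lem:quotient}, a group with such a quotient is two-ended, CB generated and quasi-isometric to $\bZ$. The surface $\Sigma_\bZ$ is an example.

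(3) By Theorem \ref{thm:A}, $e(G)=\infty$ exactly when $\Sigma$ is saturated and $K(\Sigma)$ is an infinite torsion group. The surface $\Sigma_{\bQ/\bZ}$ is an example. An infinite abelian torsion group is not finitely generated, so $G$ is not CB generated by Lemma \ref{lem:quotient}.
\end{proof}

\end{document}
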